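\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp comparison of composite and full likelihood\\ information criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two nested models that differ by $m$ parameters, Ng and Joe showed that, when the smaller model is true, the composite likelihood AIC asymptotically chooses the bigger model at least as often as AIC does. We extend this comparison to local alternatives and find the exact range of penalty factors for which it is valid. The factor $2$ can be replaced by $c$ if and only if $c\ge c_m$. Here $c_2=2$, $1+2/m<c_m<1+(m-1)^{-1/2}$ for $m\ge3$, and $\sqrt m(c_m-1)$ has a positive limit. In the same range the inequality holds at every distance along a leading direction of alternatives, after an adjustment for efficiency that cannot be reduced. For every $c$ we also find the largest possible probability of retaining a true smaller model. This solves an extremal problem of Sz\'ekely and Bakirov for Gaussian quadratic forms. For the composite likelihood BIC we identify the detection boundary.
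\end{abstract}

\section{Introduction}

When a full likelihood is too expensive to evaluate, models are often compared with the composite likelihood criteria CLAIC of Varin and Vidoni \cite{VV} and CLBIC of Gao and Song \cite{GS}; see \cite{VRF} for background. Ng and Joe \cite{NJ} asked how their decisions differ from those of AIC and BIC. The comparison in their main theorem, Theorem 3.1, is that CLAIC is less likely than AIC to retain a true smaller model. Under alternatives at distance $n^{-1/2}$, the theorem states that the CLAIC probability has a limit in $(0,1)$, and the comparison with AIC is made by simulation.

The null comparison rests on the case $c=2$ of the inequality
\begin{equation}\label{eq:basic}
P(w_1Z_1^2+\dots+w_mZ_m^2\le c)\le P(\chi^2_m\le cm),\qquad w_i\ge0,\quad \sum w_i=1.
\end{equation}
Here and below, $Z,Z_1,Z_2,\dots$ are independent standard normal variables. For $c\ge2$, \eqref{eq:basic} also follows from Bakirov \cite{Ba}. Related results for gamma variables are in \cite{BDHP,DP,RS,RSA}. For $1<c<2$, Sz\'ekely and Bakirov \cite{SB} showed that weights maximizing the left side take at most two non-zero values, and they solved the case $m=2$. Their Theorem 2 describes the maximum for general $m$, but Ullah \emph{et al.} \cite{Ul} recently gave a counterexample to it with $m=3$. The description in \cite{Ul} involves a threshold in $[1,2]$ and a maximization over two multiplicities and a weight, both computed by numerical search.

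We determine the maximizers for all $m$ and $c$, and with them the exact range of \eqref{eq:basic}. We then prove a non-central version of \eqref{eq:basic} on the same range. This strengthens the theorem of Ng and Joe already for $c=2$, and proves that the direction of the alternative can decide which criterion is more likely to choose the bigger model. We also correct part (4) of their theorem, which concerns CLBIC.

Section \ref{sec:def} gives the notation and the criteria. The main theorems are in Section \ref{sec:main} and examples in Section \ref{sec:ex}. Section \ref{sec:disc} discusses what remains open. The proofs are in Appendix \ref{app}.

\section{Composite likelihood and information criteria}\label{sec:def}

\subsection{Model}

The observations $Y_1,\dots,Y_n$ are independent $d$-vectors with covariates $x_1,\dots,x_n$. Model 2 has densities $f(y;x,\gamma)$, where $\gamma=(\theta,\zeta)$ and $\zeta\in\mathbb R^m$. Model 1 is the submodel $\zeta=0$; the parameter $\theta$ may be absent. The data come from model 2 with parameter $\gamma_n=(\theta_n,\zeta_n)\to\gamma^*=(\theta^*,0)$.

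\subsection{Composite likelihood}

Given margins $S_q\subset\{1,\dots,d\}$ and weights $\pi_q>0$, the composite log-likelihood is
\[
L(\gamma)=\sum_{i=1}^n\sum_q\pi_q\log f_{S_q}(Y_{i,S_q};x_i,\gamma).
\]
Its maximizers under models 1 and 2 are $(\hat\theta,0)$ and $\hat\gamma$. Let $H$ be the limit of $-n^{-1}\nabla^2L(\gamma_n)$ and $J$ the asymptotic covariance matrix of $n^{-1/2}\nabla L(\gamma_n)$. Put
\[
A=H_{\zeta\zeta}-H_{\zeta\theta}H_{\theta\theta}^{-1}H_{\theta\zeta},\qquad V=(H^{-1}JH^{-1})_{\zeta\zeta}.
\]
Let $\lambda_1\ge\dots\ge\lambda_m>0$ be the eigenvalues of $VA$. We call $\eps\ne0$ a \emph{leading direction} if $VA\eps=\lambda_1\eps$, and a \emph{trailing direction} if $VA\eps=\lambda_m\eps$.

For the full likelihood, $H=J$ and all $\lambda_i$ equal 1. Write $V_F$ for its matrix $V$. The information inequality says that $V-V_F$ is positive semi-definite. Define
\[
\delta=\eps^TV^{-1}\eps,\qquad \delta_F=\eps^TV_F^{-1}\eps .
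\]
For $\eps\ne0$, the ratio $e(\eps)=\delta/\delta_F\in(0,1]$ is the efficiency in the direction $\eps$.

\subsection{Composite likelihood information criteria}

The criterion with penalty factor $c>0$ selects the model with the smaller value of
\[
-2\max L+c\,\tr(\hat J\hat H^{-1}),
\]
where the maximum and the estimates $\hat J,\hat H$ refer to that model. CLAIC has $c=2$ and CLBIC has $c=\log n$. For the full likelihood the trace is replaced by the number of parameters, which gives AIC and BIC.

\section{Main theorems}\label{sec:main}

The regularity conditions A1--A3 of Appendix \ref{app:ass} are assumed in all statements about selection. We begin with the limiting probabilities. They are essentially derived in \cite{NJ}.

\begin{proposition}\label{prop}
Let $c>0$ be fixed and $\zeta_n=\eps/\sqrt n$. The probability of selecting model 1 converges to
\[
P_c(\eps)=P\Bigl(\xi^TA\xi<c\sum\lambda_i\Bigr),\qquad \xi\sim N(\eps,V).
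\]
In particular $P_c(0)=P(\sum\lambda_iZ_i^2<c\sum\lambda_i)$. For the full likelihood the limit is the non-central chi-square probability $P^F_c(\eps)=P(\chi^2_m(\delta_F)<cm)$.
\end{proposition}

The first theorem maximizes $P_c(0)$. We state it for gamma variables of any shape $\alpha>0$, which also covers the setting of \cite{Ul}. Let $X_1,\dots,X_m$ be independent gamma variables with shape $\alpha$ and scale 1. For $w$ in the simplex $\{w_i\ge0,\ \sum w_i=1\}$, put
\[
G(w;c)=P\Bigl(\sum w_iX_i\le\alpha c\Bigr).
\]
Then $P_c(0)=G(\lambda/\sum\lambda_i;c)$ when $\alpha=1/2$. For $\rho\ge1$, let
\[
w(\rho)=(a,b,\dots,b),\qquad a=\frac{\rho}{\rho+m-1},\quad b=\frac1{\rho+m-1}.
\]
Let $\alpha M(\rho)$ be the mode of the sum of two independent gamma variables with shapes $\alpha+1$ and $(m-1)\alpha+1$ and scales $a$ and $b$. For $\alpha=1/2$, $M(\rho)$ is the mode of $a\chi^2_3+b\chi^2_{m+1}$. We show that the equation $M(\rho)=c$ has at most two solutions. When it has any, $\rho_c$ denotes the largest.

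\begin{theorem}\label{thm:null}
Let $m\ge2$ and $\alpha>0$. There is a number $c_m>1$, depending on $m$ and $\alpha$, such that the maximizers of $G(\cdot\,;c)$ are as follows, up to permutation.
\begin{enumerate}
\item[(1)] For $0<c\le1$, the only maximizer is $(1,0,\dots,0)$.
\item[(2)] For $1<c<c_m$, the only maximizer is $w(\rho_c)$, and $\rho_c>\sqrt{m-1}$.
\item[(3)] For $c\ge c_m$, the vector $w(1)$ of equal weights is a maximizer. It is the only one unless $m\ge3$ and $c=c_m$, in which case $w(\rho_c)$ is the only other one.
\end{enumerate}
We have $c_2=1+1/(2\alpha)$. For $m\ge3$, $c_m$ is the unique solution of $G(w(\rho_c);c)=G(w(1);c)$, and
\begin{equation}\label{eq:bounds}
1+\frac1{m\alpha}<c_m<1+\frac1{2\alpha\sqrt{m-1}} .
\end{equation}
If $\alpha=1/2$, then as $m\to\infty$,
\begin{equation}\label{eq:kappa}
\sqrt m\,(c_m-1)\to\kappa=\sup_{t>0}y(t)\in(0.67,\,1],
\end{equation}
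where $y(t)$ is the unique solution of $P(t(Z_1^2-1)+\sqrt2Z_2\le y)=P(\sqrt2Z_2\le y)$.
\end{theorem}

The maximum was known for $c<1$ and for $c>1+1/(2\alpha)$; see \cite[Theorem 2.2]{RSA}. For $m\ge3$, the maximizer jumps at $c_m$ from a vector with one dominant weight to equal weights.

From now on, outside the proof of Theorem \ref{thm:null}, we take $\alpha=1/2$. By Example \ref{ex:real}, every positive vector $\lambda$ occurs, up to scale, for a Gaussian pairwise likelihood. So Theorem \ref{thm:null} gives, for every $c$, the supremum of $P_c(0)$ over all models and composite likelihoods. The next theorem treats local alternatives.

\begin{theorem}\label{thm:local}
Let $m\ge2$.
\begin{enumerate}
\item[(1)] If $c\ge c_m$, in particular if $c\ge1+(m-1)^{-1/2}$, then
\begin{equation}\label{eq:main}
P_c(\eps)\le P\bigl(\chi^2_m(\delta)<cm\bigr)
\end{equation}
for $\eps=0$ and for every leading direction $\eps$, of any length. When $\lambda_1>\lambda_m$ the inequality is strict, except possibly if $\eps=0$, $m\ge3$ and $c=c_m$. Conversely, if $c<c_m$, there is a Gaussian pairwise likelihood with $V=V_F$ for which \eqref{eq:main} fails for all $\eps$ near $0$.

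\item[(2)] Let $c>0$ and $\lambda_1>\lambda_m$, and define $y$ by $P(\chi^2_m<y)=P_c(0)$. Then $P_c(\eps)<P(\chi^2_m(\delta)<y)$ for every leading direction, and $P_c(\eps)>P(\chi^2_m(\delta)<y)$ for every trailing direction.

\item[(3)] Suppose that $P_c(0)<P_c^F(0)$, as holds for $c=2$ whenever $\lambda_1>\lambda_m$. For every trailing direction $\eps$ there is $t^*\in(0,\infty)$ such that $P_c(t\eps)<P_c^F(t\eps)$ for $0\le t<t^*$ and $P_c(t\eps)>P_c^F(t\eps)$ for $t>t^*$.

\item[(4)] For any $c>0$, $\eps\ne0$ and $\delta'>\delta$, we have $P_c(t\eps)>P(\chi^2_m(t^2\delta')<cm)$ for all large $t$.
\end{enumerate}
\end{theorem}

The comparison of Ng and Joe is the case $c=2$, $\eps=0$ of (1). The right side of \eqref{eq:main} is the full likelihood probability with the information multiplied by $e(\eps)$. By (4), no larger factor is valid at all distances.

Suppose that $V=V_F$ and $\lambda_1>\lambda_m$. Along a leading direction, CLAIC then chooses the bigger model more often than AIC at every distance. Along a trailing direction it does so up to a single critical distance, and less often beyond it. The second statement does not require efficiency.

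Part (2) compares tests of equal size. In the limiting case where each $\lambda_i$ is 0 or 1, it corresponds to the result of Das Gupta and Perlman \cite{DGP} that the power of the chi-square test decreases with the degrees of freedom.

\begin{theorem}\label{thm:bic}
Let $\zeta_n=\eps\sqrt{\log n/n}$. The probability that CLBIC selects model 1 tends to $1$ if $\eps^TA\eps<\sum\lambda_i$, and to $0$ if $\eps^TA\eps>\sum\lambda_i$. If $\eps^TA\eps=\sum\lambda_i$ and condition A4 holds, it tends to $1/2$.
\end{theorem}

Thus the limit in $(0,1)$ asserted in \cite[Theorem 3.1(4)]{NJ} can occur only on an ellipsoid. Along a leading direction $\eps^TA\eps=\lambda_1\delta$, while the boundary for BIC is $\delta_F=m$. So CLBIC detects the alternative at a smaller distance than BIC exactly when $e(\eps)>\sum\lambda_i/(m\lambda_1)$.

\section{Examples}\label{sec:ex}

\begin{example}[Clusters with exchangeable dependence]\label{ex:real}
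Take $d=3$ and allocate the subjects evenly to $m$ strata. In stratum $k$, let $Y$ be trivariate normal with all means equal to $\zeta_k$, unit variances and a known common correlation $r_k\in(-1/2,1)$. For one subject, the full score and the pairwise score for $\zeta_k$ are
\[
\frac{y_1+y_2+y_3-3\zeta_k}{1+2r_k}\qquad\text{and}\qquad\frac{2(y_1+y_2+y_3-3\zeta_k)}{1+r_k}.
\]
Both log-likelihoods are quadratic, and A1--A4 hold. The two estimators coincide, so $V=V_F$. The matrix $VA$ is diagonal with entries $2(1+2r_k)/(1+r_k)$. These range over $(0,3)$, so any ratios between the eigenvalues can be obtained. Changing only the mean of the most strongly correlated stratum gives a leading direction.
\end{example}

\begin{example}[Numerical ranges]
By \eqref{eq:bounds}, $1.66<c_3<1.71$ and $1.5<c_4<1.58$. The counterexample in \cite{Ul} has $m=3$, $c=1.5$ and weights $(0.71,0.145,0.145)$, which is of the form in Theorem \ref{thm:null}(2). Example 2 of \cite{NJ} compares exchangeable and unstructured covariance matrices with $d=4$. There $m=8$, and $1.25<c_8<1.38$.
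\end{example}

\begin{example}[Alternatives in a random direction]
Factors below 2 also matter for CLAIC itself. If $\eps$ is drawn from $N(0,sV)$, then $\xi\sim N(0,(1+s)V)$ in Proposition \ref{prop}, so $\E P_2(\eps)=P_{2/(1+s)}(0)$. Hence $\E P_2(\eps)\le\E P_2^F(\eps)$ holds for all composite likelihoods with $V=V_F$ if and only if $s\le2/c_m-1$.
\end{example}

\section{Discussion}\label{sec:disc}

For two nested models, the penalty factor 2 is the exact threshold for the comparison of Ng and Joe only when $m=2$. For $m\ge3$ we have characterized the threshold by an equation and found its asymptotic behavior, but we have no closed form for it.

Theorem \ref{thm:local} does not describe all crossings of the two selection probabilities. Suppose that $\lambda_1>\lambda_m$ and that $\eps$ is a leading direction with $e(\eps)<1$. Then CLAIC chooses the bigger model more often than AIC near the null and less often far from it. We have not proved that the change occurs only once. The number of crossings in directions other than leading and trailing ones is also left open.

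\appendix
\section{Proofs}\label{app}

\subsection{Assumptions}\label{app:ass}

All limits are taken under $\gamma_n$.

\medskip\noindent A1: The point $\gamma^*$ is interior to the parameter space. Both $(\hat\theta,0)$ and $\hat\gamma$ converge to it in probability.

\medskip\noindent A2: The function $L$ is twice continuously differentiable near $\gamma^*$, the matrices $H$ and $J$ are positive definite, and $n^{-1/2}\nabla L(\gamma_n)\to N(0,J)$ in law. For every sequence $r_n\to0$,
\[
\sup_{|\gamma-\gamma^*|\le r_n}\|n^{-1}\nabla^2L(\gamma)+H\|=o_p(1).
\]

\noindent A3: The estimated traces for models 1 and 2 converge in probability to $\tr(J_{\theta\theta}H_{\theta\theta}^{-1})$ and $\tr(JH^{-1})$.

\medskip\noindent When the full likelihood is involved, it is assumed to satisfy the same conditions with $H=J$, and to satisfy the information inequality. The last condition is used only in the boundary case of Theorem \ref{thm:bic}.

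\medskip\noindent A4: We have $\theta_n-\theta^*=O(n^{-1/3})$. The supremum in A2 with $r_n=n^{-1/4}$, and the errors in A3, are $o_p((\log n)^{-1/2})$.

\subsection{Proof of Proposition \ref{prop}}

Expanding the score equation shows that $\sqrt n(\hat\gamma-\gamma_n)\to N(0,H^{-1}JH^{-1})$. So the $\zeta$-component $\hat\zeta$ of $\hat\gamma$ satisfies $\xi_n=\sqrt n(\hat\zeta-\zeta_n)\to N(0,V)$.

Choose $r_n\to0$ so slowly that, with probability tending to 1, the ball in A2 contains $\hat\gamma$, $(\hat\theta,0)$ and the $H$-orthogonal projection of $\hat\gamma$ on $\{\zeta=0\}$. Uniformly on this ball,
\begin{equation}\label{eq:quad}
2\{L(\hat\gamma)-L(\gamma)\}=n(\gamma-\hat\gamma)^TH(\gamma-\hat\gamma)\{1+o_p(1)\}.
\end{equation}
Minimizing over $\zeta=0$ gives
\begin{equation}\label{eq:LR}
2\{L(\hat\gamma)-L(\hat\theta,0)\}=n\hat\zeta^TA\hat\zeta\,\{1+o_p(1)\}.
\end{equation}
Put $R=(-H_{\zeta\theta}H_{\theta\theta}^{-1},\ I_m)$. Then $H^{-1}=\operatorname{diag}(H_{\theta\theta}^{-1},0)+R^TA^{-1}R$ and $V=A^{-1}RJR^TA^{-1}$. The difference of the traces in A3 is therefore $\tr(A^{-1}RJR^T)=\tr(VA)=\sum\lambda_i$. None of this uses the rate of $\zeta_n$. When $\zeta_n=\eps/\sqrt n$, we have $\sqrt n\hat\zeta\to N(\eps,V)$ and the result follows. \qed

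\subsection{Proof of Theorem \ref{thm:null}}

The sum of independent gamma variables with shapes $\alpha_i$ and scales $s_i>0$ has density
\begin{equation}\label{eq:dens}
\frac{v^{N-1}}{\Gamma(N)\prod s_i^{\alpha_i}}\;\E\exp\Bigl(-v\sum D_i/s_i\Bigr),\qquad v>0,
\end{equation}
where $N=\sum\alpha_i$ and $(D_i)$ is Dirichlet with parameters $(\alpha_i)$. So these densities are positive, and jointly analytic in $v>0$ and the positive scales. The device of differentiating in the weights by adding exponential variables is taken from \cite{SB,RSA}.

\medskip\noindent\emph{Step 1: the form of a maximizer.}
Put $x=\alpha c$, $\tau=x-\alpha$ and $Q=\sum w_iX_i$. Let $E_1,E_2$ be standard exponential variables, independent of each other and of $Q$. Denote the densities of $Q$, $Q+uE_1$ and $Q+uE_1+vE_2$ by $f$, $f_u$ and $f_{u,v}$. They and their derivatives are evaluated at $x$. The Laplace transform of $Q$ is $\prod(1+w_is)^{-\alpha}$, and adding $uE_1$ multiplies it by $(1+us)^{-1}$. Comparing transforms gives
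\begin{gather}
\frac{\partial}{\partial w_i}P(Q\le x)=-\alpha f_{w_i},\qquad f_v-f_u=(u-v)f'_{u,v},\label{eq:id1}\\
(u-v)f_{u,v}=uf_u-vf_v,\qquad xf_u=uf_{u,u}+\alpha\sum_iw_if_{u,w_i}.\label{eq:id2}
\end{gather}
Letting $v\to u$ gives $\partial_uf_u=-f'_{u,u}$ and $f_{u,u}=\partial_u(uf_u)$.

Since $G$ is continuous on the simplex, a maximizer $w$ exists. It also maximizes the scale-invariant function $P(\sum w_i(X_i-x)\le0)$ over all non-zero non-negative vectors. At a zero weight, the one-sided partial derivative of this function is $\E(x-X_i)f=\tau f$, by dominated convergence. Hence all weights are positive if $c>1$. At a positive weight, the partial derivative $xf-\alpha f_{w_i}$ is zero. So, with $\ell=cf>0$, the function
\[
\eta(u)=f_u-\ell,\qquad u>0,
\]
vanishes at every positive weight.

If $u$ is not a weight and $w_i>0$, then \eqref{eq:id2} gives $f_{u,w_i}=\ell+u\eta(u)/(u-w_i)$. The second identity in \eqref{eq:id2} now becomes
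\begin{equation}\label{eq:eta}
u^2\eta'(u)+\Bigl(u-x+\alpha\sum_i\frac{w_iu}{u-w_i}\Bigr)\eta(u)=\ell(\tau-u).
\end{equation}
Let $\omega(u)=ue^{x/u}\prod_i|1-w_i/u|^\alpha$. The product $\omega\eta$ is continuous on $(0,\infty)$, and away from the weights
\[
(\omega\eta)'(u)=\ell\,\omega(u)u^{-2}(\tau-u).
\]
It is therefore strictly increasing for $u\le\tau$ and strictly decreasing for $u\ge\tau$. Consequently, the positive weights are either all equal or take two values $b<\tau<a$.

Suppose that a positive weight $a>\tau$ has multiplicity $k\ge2$. Letting $u\to a$ in \eqref{eq:eta} gives
\[
(1+\alpha k)a^2\eta'(a)=\ell(\tau-a)<0,
\]
so $f'_{a,a}>0$. Replace two of these weights by $a+t$ and $a-t$. By \eqref{eq:id1}, the derivative of $G$ in $t$ is $2\alpha tf'_{a+t,a-t}$, computed at the new weights. This is positive for small $t>0$, which contradicts maximality. Thus a positive weight exceeding $\tau$ occurs only once.

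For $c\le1$ we have $\tau\le0$, and (1) follows. For $c>1$, every maximizer is a permutation of some $w(\rho)$ with $1\le\rho<\infty$.

\medskip\noindent\emph{Step 2: a differential equation for $M$.}
Take $w=w(\rho)$, and write $\beta=(m-1)\alpha$ and $p=f_{a,b}$. This density has Laplace transform $(1+as)^{-\alpha-1}(1+bs)^{-\beta-1}$. It is analytic, and it is log-concave as a convolution of log-concave densities. So $p'$ is positive before the mode $\alpha M(\rho)$ and negative after it. By \eqref{eq:id1}, $dG/da=\alpha(a-b)p'(\alpha c)$ along the family. Hence, for $\rho>1$,
\begin{equation}\label{eq:sign}
\frac{d}{d\rho}G(w(\rho);c)\quad\text{has the sign of}\quad M(\rho)-c .
\end{equation}

Differentiating the Laplace transform of $p$ and using $\alpha a+\beta b=\alpha$, we get, for all $x>0$,
\begin{equation}\label{eq:p}
abxp''+\{(a+b)x-(\alpha+\beta)ab\}p'+(x-\alpha)p=0 .
\end{equation}
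In the rest of this step, put $\tau=\alpha(M(\rho)-1)$. At the mode, $abxp''=-\tau p$, so $\tau\ge0$. If $\tau=0$, then $p'=p''=0$ there, and differentiating \eqref{eq:p} gives $p'''\ne0$. This is impossible at a maximum. Hence $M>1$ and $p''<0$ at the mode. By the implicit function theorem, $M$ is smooth on $[1,\infty)$.

Let $p_a$ and $p_b$ be the convolutions of $p$ with the exponential densities of means $a$ and $b$. For all $x>0$,
\[
ap_a'=p-p_a,\qquad bp_b'=p-p_b,\qquad xp=(\alpha+1)ap_a+(\beta+1)bp_b .
\]
At the mode, the derivatives of the first two identities give $p_a'=-ap_a''$ and $p_b'=-bp_b''$. Let $U_1=(\alpha+1)p_a''$ and $U_2=(\beta+1)p_b''$, evaluated at the mode. The first and second derivatives of the third identity give
\[
a^2U_1+b^2U_2=-p,\qquad aU_1+bU_2=xp''=-\frac{\tau p}{ab}.
\]
Along the family, $db/da=-1/(m-1)$. For $\rho>1$, the derivative of $p'(x)$ with respect to $a$, evaluated at the mode, is therefore
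\[
-U_1+\frac{U_2}{m-1}=\frac{p}{a-b}\Bigl\{\frac{a-\tau}{a^2}+\frac{b-\tau}{(m-1)b^2}\Bigr\}.
\]
The expression in braces is affine and decreasing in $\tau$. It vanishes at
\[
\tau=\frac{ab}{a^2+(m-1)b^2}=\frac{\rho}{\rho^2+m-1}.
\]
Since $p''<0$, implicit differentiation yields
\begin{equation}\label{eq:M}
M'=K\,(\psi-M),\qquad \psi(\rho)=1+\frac{\rho}{\alpha(\rho^2+m-1)},
\end{equation}
with $K$ positive and continuous on $(1,\infty)$. Also $M(1)=\psi(1)=1+1/(m\alpha)$.

\medskip\noindent\emph{Step 3: the shape of $M$.}
Let $\rho_0=\sqrt{m-1}$. Then $\psi'>0$ before $\rho_0$ and $\psi'<0$ after it. Put $D=M-\psi$, and let $\Lambda$ be a primitive of $K$. By \eqref{eq:M},
\[
D'=-KD-\psi',\qquad (e^\Lambda D)'=-e^\Lambda\psi' .
\]

Let $m\ge3$. If $D(\rho_1)\ge0$ for some $\rho_1\in(1,\rho_0]$, then $D>0$ on $(1,\rho_1)$, and hence $D'<0$ there. This contradicts $D(1)=0$. So $D<0$ on $(1,\rho_0]$. Beyond $\rho_0$, $e^\Lambda D$ is strictly increasing. It cannot stay negative, because $M$ would then increase from $M(1)>1$ while remaining below $\psi$, which tends to 1. Hence there is $\bar\rho>\rho_0$ such that $M$ increases strictly on $[1,\bar\rho]$ and decreases strictly afterwards. Moreover,
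\begin{equation}\label{eq:Mmax}
M(\bar\rho)=\psi(\bar\rho)<\psi(\rho_0)=1+\frac1{2\alpha\sqrt{m-1}}.
\end{equation}
This upper bound on the mode is also contained in \cite[Lemma B.3]{RSA}.

Let $m=2$. If $D(\rho_1)\le0$ for some $\rho_1>1$, then $D<0$ and $D'>0$ on $(1,\rho_1)$, again a contradiction. So $M$ is strictly decreasing, and we put $\bar\rho=1$.

In both cases $M(\rho)\to1$ as $\rho\to\infty$. Otherwise we could choose $1<c<\inf M$. By \eqref{eq:sign}, no $w(\rho)$ would be a maximizer for this $c$, contrary to Step 1.

It follows that $\rho_c\ge\bar\rho$ is defined and continuous for $1<c\le M(\bar\rho)$. By \eqref{eq:sign}, the only possible maximizers for $1<c<M(\bar\rho)$ are $w(1)$ and $w(\rho_c)$. For $c\ge M(\bar\rho)$, $G(w(\rho);c)$ is strictly decreasing in $\rho$.

\medskip\noindent\emph{Step 4: the threshold.}
Let $\rho>1$. By \eqref{eq:dens}, the ratio of the densities of $Q$ under $w(\rho)$ and $w(1)$ is strictly convex. The two means are equal. By Lemma \ref{lem:cross}, $G(w(\rho);c)-G(w(1);c)$ has a single zero $c(\rho)$ in $(0,\infty)$, and is positive before it and negative after it. This single crossing is due to Diaconis and Perlman \cite{DP}. Define
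\[
c_m=\sup_{\rho>1}c(\rho).
\]

Step 3 gives $c_m\le M(\bar\rho)$. For $c<M(1)$, \eqref{eq:sign} shows that $G(w(\rho);c)$ increases near $\rho=1$, so $c_m\ge M(1)$. This determines $c_2$. For $m\ge3$ and $c=M(1)$, $G(w(\rho);c)$ increases strictly on $[1,\bar\rho]$, so $c_m\ge c(\bar\rho)>M(1)$. Together with \eqref{eq:Mmax}, this proves \eqref{eq:bounds}.

If $1<c<c_m$, then $w(1)$ is not a maximizer, and $\rho_c>\bar\rho\ge\rho_0$. This gives (2). If $c>c_m$, then $w(1)$ is strictly better than every other $w(\rho)$. At $c=c_m$, both $w(1)$ and $w(\rho_c)$ are maximizers by continuity, and Step 3 excludes any other. They coincide if $m=2$ and differ if $m\ge3$. This proves (3) and the characterization of $c_m$.

\medskip\noindent\emph{Step 5: the limit for $\alpha=1/2$.}
Let $S=t(Z_1^2-1)$. The ratio of the densities of $S+\sqrt2Z_2$ and $\sqrt2Z_2$ at $y$ is $\E\exp(yS/2-S^2/4)$, which is strictly convex. By Lemma \ref{lem:cross}, $y(t)$ is well defined, and the left side of its defining equation is the larger one exactly when $y<y(t)$.

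Define $y_\infty=0.672\ldots$ by $P(\sqrt2Z\le y_\infty)=P(Z^2\le1)$. For fixed $y$, the left side tends to $P(Z^2\le1)$ as $t\to\infty$. Hence $\kappa\ge y_\infty$.

The function $G(w(\rho);\cdot)$ is the distribution function of $Q_m=aZ_1^2+(1-a)\chi^2_{m-1}/(m-1)$, with independent terms. If $\sqrt m\,a\to t\in(0,\infty)$, then in law
\begin{equation}\label{eq:clt}
\sqrt m(Q_m-1)\to t(Z_1^2-1)+\sqrt2Z_2,\qquad \sqrt m(\chi^2_m/m-1)\to\sqrt2Z_2 .
\end{equation}
Taking $a=t/\sqrt m$ and $y<y(t)$ shows that $c_m>1+y/\sqrt m$ for large $m$. So $\liminf\sqrt m(c_m-1)\ge\kappa$, and $\kappa\le1$ by \eqref{eq:bounds}.

For the reverse bound, let $a$ be the largest weight of the non-uniform maximizer at $c_m$. Then $P(Q_m\le c_m)=P(\chi^2_m/m\le c_m)$. Also $a\ge1/(1+\sqrt{m-1})$, because $\rho_{c_m}>\sqrt{m-1}$. Pass to any subsequence along which $\sqrt m(c_m-1)\to y\le1$ and $\sqrt m\,a\to t\in[1,\infty]$. If $t<\infty$, then \eqref{eq:clt} gives $y=y(t)$. If $t=\infty$, then $(Q_m-1)/a\to Z_1^2-1$ in law and $(c_m-1)/a\to0$, so $y=y_\infty$. In either case $y\le\kappa$, and \eqref{eq:kappa} follows. \qed

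\subsection{Proof of Theorem \ref{thm:local}}

Let $\lambda_1>\lambda_m$, and let $\eps$ be a leading or trailing direction with eigenvalue $\lambda_*$. Then $V^{-1/2}\eps$ is an eigenvector of $V^{1/2}AV^{1/2}$ with squared length $\delta$. Diagonalizing this matrix gives $P_c(\eps)=g(\sqrt\delta)$ and $P_c(0)=g(0)$, where
\[
g(t)=P\bigl((Z+t)^2+W<x\bigr),\qquad W=\sum_{j=1}^{m-1}\nu_jZ_j^2,\qquad x=c\sum\lambda_i/\lambda_* .
\]
The $\nu_j$ are the other eigenvalues divided by $\lambda_*$. They are all at most 1 in the leading case and all at least 1 in the trailing case, and they are not all equal to 1.

Let $W_0=\sum_{j=1}^{m-1}Z_j^2$. For $y>0$, put
\[
g_y(t)=P\bigl((Z+t)^2+W_0<y\bigr),\qquad d_y(s)=P(W<x-s^2)-P(W_0<y-s^2).
\]
Then $g_y(t)=P(\chi^2_m(t^2)<y)$ and
\begin{equation}\label{eq:cosh}
g(t)-g_y(t)=\E d_y(Z+t)=e^{-t^2/2}\,\E\{d_y(Z)\cosh(tZ)\}.
\end{equation}
Apply Lemma \ref{lem:disp} with $h=y-x$ and $v=y-s^2$. There is $s_0\ge0$ such that, for all $s$,
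\begin{equation}\label{eq:pattern}
(s^2-s_0^2)\,d_y(s)\ \begin{cases}\le0&\text{in the leading case, if }y>x,\\ \ge0&\text{in the trailing case, if }y<x.\end{cases}
\end{equation}
Also $d_y(s)\ne0$ when $s^2$ lies strictly between $x$ and $y$. The condition on $y$ in \eqref{eq:pattern} is automatic if $g(t)=g_y(t)$ for some $t$. Indeed, almost surely $W<W_0$ in the leading case and $W>W_0$ in the trailing case.

\medskip\noindent\emph{Proof of (2).}
Here $g(0)=g_y(0)$, so $\E d_y(Z)=0$. We may therefore replace $\cosh(tZ)$ in \eqref{eq:cosh} by $\cosh(tZ)-\cosh(ts_0)$. For $t>0$ this has the sign of $Z^2-s_0^2$, and \eqref{eq:pattern} gives both strict inequalities.

\medskip\noindent\emph{Proof of (1).}
If all eigenvalues are equal, \eqref{eq:main} is an equality. Otherwise, Theorem \ref{thm:null}(3) settles $\eps=0$ and shows that $y\le cm$ in (2). Part (2) then gives the strict inequality for leading directions.

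If $c<c_m$, there is $\rho>1$ with $G(w(\rho);c)>G(w(1);c)$, by Step 4 above. Realize these weights as in Example \ref{ex:real}. Then \eqref{eq:main} fails at $\eps=0$, and near 0 by continuity.

\medskip\noindent\emph{Proof of (3).}
The hypothesis forces $\lambda_1>\lambda_m$. Scale $\eps$ so that $\delta_F=1$, and put $\sigma=\sqrt\delta\in(0,1]$ and $y=cm<x$. We must study
\[
\Psi(t)=P_c(t\eps)-P_c^F(t\eps)=g(\sigma t)-g_y(t).
\]
By assumption, $\Psi(0)<0$. The function $d_y$ is bounded, non-negative for $s^2\ge y$, and positive for $y<s^2<x$. So \eqref{eq:cosh} is positive for large $t$. Both $g$ and $g_y$ decrease on $[0,\infty)$, since $|Z+t|$ increases stochastically. Thus $\Psi(t)\ge g(t)-g_y(t)>0$ for large $t$. It remains to show that $\Psi'(t)>0$ at every zero $t>0$.

At such a zero, put $u=\sigma t$ and choose $\tilde y$ with $g_{\tilde y}(u)=g(u)=g_y(t)$. Then $\E\{d_{\tilde y}(Z)\cosh(uZ)\}=0$. Differentiating \eqref{eq:cosh} and using \eqref{eq:pattern} for $\tilde y$, we get
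\[
g'(u)-g_{\tilde y}'(u)=e^{-u^2/2}\,\E\bigl[d_{\tilde y}(Z)\cosh(uZ)\{Z\tanh(uZ)-s_0\tanh(us_0)\}\bigr]>0 .
\]

Now let $\mathbf Z=(Z_1,\dots,Z_m)$, let $e_1$ be the first unit vector, and consider the balls
\[
B_1=\{z:|z+ue_1|^2<\tilde y\},\qquad B_2=\{z:|z+te_1|^2<y\}.
\]
They have the same standard normal probability, and
\[
g_{\tilde y}'(u)=\E(Z_1;\mathbf Z\in B_1),\qquad g_y'(t)=\E(Z_1;\mathbf Z\in B_2).
\]
If $u=t$, the balls coincide. If $u<t$, subtracting their defining inequalities gives a number $z_0$ such that $z_1>z_0$ on $B_1\setminus B_2$ and $z_1<z_0$ on $B_2\setminus B_1$. These two sets have equal probability. So $g_{\tilde y}'(u)\ge g_y'(t)$ in both cases. Therefore
\[
\Psi'(t)=\sigma g'(u)-g_y'(t)>(\sigma-1)g_y'(t)\ge0 .
\]

\medskip\noindent\emph{Proof of (4).}
The probability $P_c(t\eps)$ is the integral of the $N(t\eps,V)$ density over a fixed bounded open set. Its logarithm is thus $-t^2\delta/2+O(t)$. Likewise, $\log P(\chi^2_m(t^2\delta')<cm)=-t^2\delta'/2+O(t)$. \qed

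\subsection{Proof of Theorem \ref{thm:bic}}

We have $\sqrt n\hat\zeta=\sqrt{\log n}\,\eps+\xi_n$, where $\xi_n\to N(0,V)$. Let $T_n$ be CLBIC for model 1 minus CLBIC for model 2. By \eqref{eq:LR} and A3, $T_n/\log n\to\eps^TA\eps-\sum\lambda_i$ in probability. This proves the first two assertions.

By \eqref{eq:quad} and \eqref{eq:LR}, $|(\hat\theta,0)-\hat\gamma|=O_p(\sqrt{\log n/n})$. Under A4 we can therefore take $r_n=n^{-1/4}$ in \eqref{eq:quad}, and the relative error in \eqref{eq:LR} becomes $o_p((\log n)^{-1/2})$. On the boundary this gives $T_n/\sqrt{\log n}=2\eps^TA\xi_n+o_p(1)$. The limit is a non-degenerate centered normal variable, so $P(T_n<0)\to1/2$. \qed

\subsection{Technical lemmas}

\begin{lemma}\label{lem:cross}
Let $S_1$ and $S_0$ take values in the same open interval, with positive densities there and equal finite means. Suppose that the density of $S_1$ divided by that of $S_0$ is strictly convex. Then $P(S_1\le v)-P(S_0\le v)$ has exactly one zero in the interval. It is positive before the zero and negative after it.
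\end{lemma}

\begin{proof}
The set where the ratio is below 1 is a non-empty interval. It reaches neither endpoint, since otherwise the densities would cross only once and the means would differ. So the difference of the distribution functions strictly increases, then strictly decreases, then strictly increases. It tends to 0 at both endpoints, and the claim follows.
\end{proof}

The last lemma gives two comparisons in the dispersive order. Part (2) belongs to the comparisons studied by Yu \cite{Yu}, and we include its short proof. The analogue of (1) for gamma shapes at least 1 follows from log-concavity, which fails for $\chi^2_1$. We instead adapt an idea of Yamazato \cite{Ya}, who proved log-concavity up to the mode for certain self-decomposable densities. We also use his theorem that every self-decomposable law is unimodal. It applies to all sums of independent gamma variables.

\begin{lemma}\label{lem:disp}
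Let $W=\sum_{j=1}^k\nu_jZ_j^2$, with $\nu_j>0$ not all equal to 1, and let $W_0\sim\chi^2_k$. Put $\Delta(v)=P(W+h\le v)-P(W_0\le v)$.
\begin{enumerate}
\item[(1)] If all $\nu_j\le1$ and $h>0$, there is $v_0\in[-\infty,\infty]$ such that $\Delta(v)\le0$ for $v<v_0$ and $\Delta(v)\ge0$ for $v>v_0$.
\item[(2)] If all $\nu_j\ge1$ and $h<0$, the same holds for $-\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=1$, then $\Delta(v)$ is zero or has the sign of $(v-h)/\nu_1-v$, and both claims follow. Let $k\ge2$, $N=k/2$ and $\beta_j=(1/\nu_j-1)/2$. By \eqref{eq:dens}, $W$ has density $e^{-v/2}q(v)$, where
\[
q(v)=Cv^{N-1}\E e^{-vT},\qquad T=\sum\beta_jD_j,\qquad C>0.
\]
Since $\Delta$ vanishes at $\pm\infty$, it suffices to prove the following. In case (1), the set where the density of $W+h$ exceeds that of $W_0$ is an interval. In case (2), the set where it is smaller is an interval.

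In case (2), the ratio of these densities at $v>0$ is a constant multiple of
\[
(1+|h|/v)^{N-1}\,\E e^{-(v+|h|)T}.
\]
Both factors are log-convex, which proves the claim.

In case (1), the ratio at $v+h$, for $v>0$, is a constant multiple of $r(v)=q(v)/(v+h)^{N-1}$. We show that $r$ is quasi-concave. Here $T>0$ almost surely, so $r$ is decreasing if $k=2$.

Let $k\ge3$. The Laplace transform of $q$ is proportional to $\prod(s+\beta_j)^{-1/2}$. Differentiating it gives
\[
vq(v)=\frac12\sum_j\int_0^vq(v-u)e^{-\beta_ju}\,du .
\]
Put $\varphi(v)=vq'(v)/q(v)$ and $\mu(u)=\frac12\sum_j\beta_je^{-\beta_ju}>0$. Differentiating in $v$ gives
\[
\varphi(v)=N-1-\int_0^v\frac{q(v-u)}{q(v)}\,\mu(u)\,du .
\]
Since $q(0)=0$ and $q'$ is integrable near 0, we can differentiate again:
\begin{equation}\label{eq:phi}
\varphi'(v)=-\int_0^v\frac{q(v-u)}{q(v)}\Bigl\{\frac{\varphi(v-u)}{v-u}-\frac{\varphi(v)}v\Bigr\}\mu(u)\,du .
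\end{equation}

The formula for $q$ shows that $\varphi(0+)=N-1>0$ and $\varphi'(0+)=-\E T<0$. Let $v_*$ be the first zero of $\varphi$, with $v_*=\infty$ if there is none. Suppose that $\varphi'$ has a first zero $v_1\le v_*$. Then $\varphi(v)/v$ is strictly decreasing on $(0,v_1]$, and \eqref{eq:phi} gives $\varphi'(v_1)<0$, a contradiction. So $\varphi$ decreases on $(0,v_*)$. If $v_*$ is finite, then $\varphi'(v_*)<0$, and $v_*$ is a strict local maximum of $q$.

For every $s>0$, $e^{-sv}q(v)$ is proportional to the density of a sum of independent gamma variables, and is therefore unimodal. Letting $s\to0$ shows that $q$ is quasi-concave. Hence $\varphi\le0$ beyond $v_*$. Finally,
\[
(v+h)\frac{r'(v)}{r(v)}=\Bigl(1+\frac hv\Bigr)\varphi(v)-(N-1)
\]
is decreasing on $(0,v_*)$ and negative from $v_*$ on. So $r$ is quasi-concave.
\end{proof}

\end{document}
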